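\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\pmod}[1]{\,\,(\operatorname{mod} #1)}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Asymmetric $p$-adic quotient sets without sieves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garcia, Hong, Luca, Pinsker, Sanna, Schechter, and Starr found infinitely many pairs of primes $(p,q)$ in which $q$ is a primitive root modulo $p^2$ although $p$ is not one modulo $q$. They used a sieve lemma of Heath-Brown and the Brun--Titchmarsh and Bombieri--Vinogradov theorems. We prove their theorem in a few lines from quadratic reciprocity and Dirichlet's theorem, and show that every prime $p \equiv 3 \pmod{4}$ occurs. For $p=3$, an elementary argument replaces Dirichlet's theorem and improves their lower bound for the number of pairs.
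\end{abstract}

\maketitle

\section{Introduction}

The \emph{quotient set} of a set $A$ of positive integers is $R(A) = \{a/a' : a,a' \in A\}$. Given a prime $p$, we write $\nu_p$ for the $p$-adic valuation, $\norm{r}_p = p^{-\nu_p(r)}$ for the associated absolute value, and $\Q_p$ for the corresponding completion of $\Q$. One may then ask for which $p$ the set $R(A)$ is dense in $\Q_p$.

This question was answered for the Fibonacci numbers by Garcia and Luca \cite{GL}. It was studied systematically by Garcia, Hong, Luca, Pinsker, Sanna, Schechter, and Starr \cite{Source}. Later work treats partitions of $\N$ \cite{MS}, polynomial images \cite{MMS}, and quadratic forms \cite{DGR}.

Our subject is \cite[Thm.~6.3]{Source}:
\begin{quote}
\emph{For infinitely many pairs of primes $(p,q)$, the prime $q$ is a primitive root modulo $p^2$ but $p$ is not a primitive root modulo $q$.}
\end{quote}
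When $p$ is odd, the powers of such a pair have a quotient set that is dense in $\Q_p$ and not dense in $\Q_q$. The only earlier proof that we know is the original one. It starts from $q \in \{7,11,19\}$ and looks for $p$, which is a problem of Artin type and calls for the work of Heath-Brown \cite{HB}. The Brun--Titchmarsh and Bombieri--Vinogradov theorems are then used to deal with the possibility that $q$ is a primitive root modulo $p$ but not modulo $p^2$.

Both difficulties disappear if $p$ is chosen first. When $p \equiv 3 \pmod{4}$, a single congruence for $q$ modulo $4p^2$ forces both of the required properties. For example, $(3,q)$ is a suitable pair for every prime $q \equiv 11 \pmod{36}$.

The ingredients are not new. Reciprocity between primes congruent to $3$ modulo $4$ is already used to rule out primitive roots in \cite[Sect.~7, Steps 2 and 4.b]{Source}. That Dirichlet's theorem supplies prime primitive roots is a standard remark; see \cite{Martin} for the much harder question of their size. Our observation is that these two facts suffice.

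Section \ref{Section:Preliminaries} lists the textbook results that we use. Section \ref{Section:Progression} contains the statements and the application to quotient sets. The short proof is in Section \ref{Section:Proof}. In Section \ref{Section:Count} we treat the progression $11$ modulo $36$ from scratch, by a method of Erd\H{o}s \cite{Erdos}. This yields a proof of \cite[Thm.~6.3]{Source} that does not even need Dirichlet's theorem, along with a better count of the pairs.

\section{Preliminaries}\label{Section:Preliminaries}

We take three classical results for granted.
\begin{enumerate}
\item[(a)] \emph{Primitive roots} \cite[Thm.~10.6]{Apostol}. If $p$ is an odd prime, then there is a primitive root modulo $p^2$, that is, a generator of $(\Z/p^2\Z)^{\times}$. Any such integer is a primitive root modulo every power of $p$.

\item[(b)] \emph{Quadratic reciprocity} \cite[Thm.~9.8]{Apostol}. For distinct primes $p \equiv q \equiv 3 \pmod{4}$, the Legendre symbols satisfy $(\frac{p}{q}) = -(\frac{q}{p})$.

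\item[(c)] \emph{Dirichlet's theorem} \cite[Ch.~7]{Apostol}. If $a$ and $m$ are coprime positive integers, then infinitely many primes are congruent to $a$ modulo $m$.
\end{enumerate}
We also record a familiar observation.

\begin{lemma}\label{Lemma:Nonresidue}
If $\ell$ is an odd prime and $g$ is a primitive root modulo $\ell$ or modulo $\ell^2$, then $(\frac{g}{\ell}) = -1$.
\end{lemma}

\begin{proof}
The powers of $g$ cover the nonzero residues modulo $\ell$. Only half of these residues are squares, so $g$ cannot be a square modulo $\ell$.
\end{proof}

\section{Unions of geometric progressions}\label{Section:Progression}

Call a pair of odd primes $(p,q)$ \emph{asymmetric} if $q$ is a primitive root modulo $p^2$ and $p$ is not a primitive root modulo $q$. The following result, proved in Section \ref{Section:Proof}, contains \cite[Thm.~6.3]{Source}.

\begin{theorem}\label{Theorem:Main}
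For each prime $p \equiv 3 \pmod{4}$, there are infinitely many primes $q$ for which $(p,q)$ is asymmetric. In particular, there are infinitely many asymmetric pairs, and both primes may be taken arbitrarily large.
\end{theorem}

As in \cite[Thm.~6.1, Cor.~6.4]{Source}, this translates into a statement about quotient sets. We include the deduction for completeness.

\begin{corollary}\label{Corollary:Dense}
For each prime $p \equiv 3 \pmod{4}$, there are infinitely many primes $q$ for which the quotient set of $A = \{p^i : i \geq 0\} \cup \{q^j : j \geq 0\}$ is dense in $\Q_p$ and not dense in $\Q_q$.
\end{corollary}

\begin{proof}
Let $(p,q)$ be asymmetric. Since $q$ is a primitive root modulo every power of $p$, each of the sets $\{q^j : j \geq 0\}$ and $\{q^{-j} : j \geq 0\}$ is dense in the group $\Z_p^{\times}$ of $p$-adic units. As $R(A)$ contains $p^i/q^j$ and $q^j/p^i$ for all $i,j \geq 0$, its closure contains $p^i\Z_p^{\times}$ for all $i \in \Z$. Hence $R(A)$ is dense in $\Q_p$.

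Since $p$ is not a primitive root modulo $q$, some $m \in \{1,\ldots,q-1\}$ lies outside the subgroup of $(\Z/q\Z)^{\times}$ generated by $p$. The only $q$-adic units in $R(A)$ are the $p^i$ with $i \in \Z$. Thus $\norm{r-m}_q \geq 1$ for all $r \in R(A)$, and $R(A)$ is not dense in $\Q_q$.
\end{proof}

Let $N(y)$ be the number of asymmetric pairs with $p,q \leq y$. Although \cite[Thm.~6.3]{Source} is qualitative, its proof gives $N(y) \gg y^{2/5}/(\log y)^2$, and \cite[Rem.~7.2]{Source} indicates how to reach $y^{1/2}/(\log y)^B$ for some $B>0$. No sieve is needed for these bounds either. In Section \ref{Section:Count} we obtain a stronger one from the pairs with $p=3$ alone.

\begin{theorem}\label{Theorem:Count}
For all large $y$, we have $N(y) \gg y/\log y$.
\end{theorem}

\section{Proof of Theorem \ref{Theorem:Main}}\label{Section:Proof}

Fix a prime $p \equiv 3 \pmod{4}$ and a positive primitive root $g$ modulo $p^2$. After adding a multiple of the odd number $p^2$ to $g$, we may assume that $g \equiv 3 \pmod{4}$. Then $g$ is coprime to $4p^2$, so Dirichlet's theorem gives infinitely many primes
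\begin{equation}\label{eq:Class}
q \equiv g \pmod{4p^2}.
\end{equation}
Every such $q$ is a primitive root modulo $p^2$ and is congruent to $3$ modulo $4$. By reciprocity and Lemma \ref{Lemma:Nonresidue},
\begin{equation*}
\Big(\frac{p}{q}\Big) = -\Big(\frac{q}{p}\Big) = 1.
\end{equation*}
By the same lemma, $p$ is not a primitive root modulo $q$. \qed

\begin{example}\label{Example:Three}
The powers of $11$ modulo $9$ are $2,4,8,7,5,1$, and $11 \equiv 3 \pmod{4}$. We may therefore take $p=3$ and $g=11$ in \eqref{eq:Class}. Thus $(3,q)$ is asymmetric for every prime $q \equiv 11 \pmod{36}$, that is, for $q = 11, 47, 83, 191, 227, \ldots$.
\end{example}

\section{Proof of Theorem \ref{Theorem:Count}}\label{Section:Count}

By Example \ref{Example:Three}, it is enough to find $\gg y/\log y$ primes $q \leq y$ with $q \equiv 11 \pmod{36}$. The prime number theorem for this progression would finish the proof at once. To show that nothing so deep is involved, we argue directly. The method, which compares a product of terms of the progression with a factorial, is Erd\H{o}s's extension \cite{Erdos} of an idea of Chebyshev.

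Let $\Lambda$ be the von Mangoldt function, so that $\log t = \sum_{d \mid t} \Lambda(d)$ for $t \in \N$. Put
\begin{equation*}
\psi(x;a) = \sum_{\substack{d \leq x \\ d \equiv a \pmod{36}}} \Lambda(d),
\end{equation*}
and let $U = \{1,5,7,11,13,17,19,23,25,29,31,35\}$ be the set of reduced residues modulo $36$. The argument rests on the inequality
\begin{equation}\label{eq:Sum}
\sum_{m \in U,\ m > 1} \frac{1}{m} = 0.8009\ldots < \frac{5}{6}.
\end{equation}

\noindent\textbf{Step 1}:
Let $a \in U$ and $n \in \N$. Consider the $n$ terms
\begin{equation*}
a,\quad a+36,\quad \ldots,\quad a+36(n-1),
\end{equation*}
all of which are coprime to $6$, and let $P$ be their product. If $(d,6)=1$, then $d$ divides exactly one of any $d$ consecutive terms. The number of terms divisible by $d$ is therefore $\lfloor n/d \rfloor + e(d)$, where $e(d) \in \{0,1\}$. Since $\log n! = \sum_d \lfloor n/d \rfloor \Lambda(d)$, we obtain
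\begin{align*}
\sum_{(d,6)=1} e(d)\Lambda(d)
&= \log P - \sum_{(d,6)=1} \lfloor n/d \rfloor \Lambda(d) \\
&= \log (P/n!) + \nu_2(n!) \log 2 + \nu_3(n!) \log 3.
\end{align*}
Now $36^{n-1}(n-1)! \leq P \leq 36^n n!$, and for $\ell = 2,3$ we have
\begin{equation*}
\nu_{\ell}(n!) = \sum_{j \geq 1} \lfloor n/\ell^j \rfloor = \frac{n}{\ell-1} + O(\log 2n).
\end{equation*}
With $c = \log 36 + \log 2 + \frac{1}{2}\log 3$, it follows that
\begin{equation}\label{eq:Total}
\sum_{(d,6)=1} e(d)\Lambda(d) = cn + O(\log 2n).
\end{equation}

\noindent\textbf{Step 2}:
We bound $\psi(x;a)$ from above. If $d \equiv a \pmod{36}$ and $n < d \leq 36n$, then $d$ is itself a term and $\lfloor n/d \rfloor = 0$, so $e(d)=1$. Hence \eqref{eq:Total} gives
\begin{equation*}
\psi(36n;a) - \psi(n;a) \leq cn + O(\log 2n).
\end{equation*}
For $x \geq 36$, take $n = \lfloor x/36 \rfloor$ to get
\begin{equation*}
\psi(x;a) - \psi(x/36;a) \leq \frac{cx}{36} + O(\log 2x).
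\end{equation*}
This holds trivially for $1 \leq x < 36$ as well. Summing it over those of $x, x/36, x/36^2, \ldots$ that are at least $1$, we find that
\begin{equation}\label{eq:Upper}
\psi(x;a) \leq \frac{cx}{35} + O\big((\log 2x)^2\big) \qquad (x \geq 1,\ a \in U).
\end{equation}

\noindent\textbf{Step 3}:
Now let $a = 11$. If $e(d)=1$, then $d$ divides a term, so there is an $m \in \N$ with $md \equiv 11 \pmod{36}$ and $md \leq 36n$. Both conditions persist when $m$ is reduced modulo $36$, so we may take $m \in U$. Writing $m^{-1}$ for an inverse of $m$ modulo $36$, we deduce that
\begin{equation*}
\sum_{(d,6)=1} e(d)\Lambda(d) \leq \sum_{m \in U} \psi(36n/m;\, 11m^{-1}).
\end{equation*}
Use \eqref{eq:Total} on the left, and apply \eqref{eq:Upper} and \eqref{eq:Sum} to the summands with $m>1$ on the right. The result is
\begin{equation*}
cn \leq \psi(36n;11) + \frac{36}{35}\cdot\frac{5}{6}\, cn + O\big((\log 2n)^2\big).
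\end{equation*}
Thus $\psi(36n;11) \geq cn/7 - O((\log 2n)^2)$, and so $\psi(y;11) \gg y$ for large $y$.

The higher powers of primes contribute at most $\sqrt{y}\log y$ to $\psi(y;11)$, and each prime contributes at most $\log y$. Consequently, $\gg y/\log y$ primes $q \leq y$ are congruent to $11$ modulo $36$. \qed

\begin{remark}
The wording of \cite[Thm.~6.3]{Source} permits $p=2$, and in that case an argument in the style of Euclid is enough. For $n \geq 2$, the number $2(n!)^2-1$ is congruent to $3$ modulo $4$. It therefore has a prime factor $q \equiv 3 \pmod{4}$, and necessarily $q>n$. Then $q$ is a primitive root modulo $2^2$, while $2 \equiv (n!)^{-2} \pmod{q}$ is a square and hence not a primitive root modulo $q$. However, the powers of $q$ meet only two residue classes modulo $8$, so these pairs do not give density in $\Q_2$. This is why we have required $p$ to be odd throughout.
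\end{remark}

\end{document}
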